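\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Blow-Ups and Bandwidth in Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a bandwidth theorem for oriented graphs. A minimum semi-degree of $(2/5+o(1))n$ forces every $n$-vertex oriented graph of bounded degree which lies in a blow-up, with classes of size $o(n)$, of an arbitrarily oriented cycle, bounded degree tree or bounded degree planar graph of large girth. The constant $2/5$ is best possible, already for the directed cycle with every vertex doubled. If we do not blow up, then the Hamiltonicity threshold $(3/8+o(1))n$ suffices for all of these oriented graphs.
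\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An \emph{oriented graph} is a digraph with no loops and with at most one edge between any two vertices. Its \emph{minimum semi-degree} $\delta^0(G)$ is the smallest of all its indegrees and outdegrees.

By Dirac's theorem, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\geq 3$ vertices. Asymptotically the same condition forces far more. By the bipartite case of the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}, it forces every $n$-vertex bipartite graph of bounded degree and bandwidth $o(n)$. These are exactly the bounded degree subgraphs of blow-ups of paths with classes of size $o(n)$.

In oriented graphs the threshold for a directed Hamilton cycle is about $3n/8$. The lower bound is due to H\"aggkvist~\cite{Hag}. The upper bound was proved asymptotically by Kelly, K\"uhn and Osthus~\cite{KKO} and exactly, for large~$n$, by Keevash, K\"uhn and Osthus~\cite{KKOexact}. Kelly then settled a conjecture of H\"aggkvist and Thomason~\cite{HT} by dealing with all orientations.

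\begin{theorem}[Kelly~\cite{Kelly}]\label{thm:kelly}
Let $\alpha>0$ and let $n$ be sufficiently large. If $G$ is an oriented graph on $n$ vertices with $\delta^0(G)\geq(3/8+\alpha)n$, then every oriented cycle on $n$ vertices is a subgraph of~$G$.
\end{theorem}

Wang, Wang and Zhang~\cite{WWZ} have since found the exact bound. The constant $3/8$ is also known to suffice for factors of long oriented cycles (Lo~\cite{Lo}), for certain spanning subdivisions (Wang, Wei and Yan~\cite{WWY}) and for spanning trees of bounded degree (Ara\'ujo, Santos and Stein~\cite{ASS}). For powers of Hamilton cycles the threshold is higher, and is not known~\cite{DHLMPT}.

In view of the undirected case, one would expect $3/8$ to be the threshold for blow-ups of paths and cycles as well. We show that for cycles this is false, and we determine the correct constant.

Our results apply to a class which is much larger than that of paths and cycles. A \emph{thread} in a graph is a path whose internal vertices have degree~$2$ in that graph. A graph is \emph{$L$-path-degenerate} if each of its non-empty subgraphs has a vertex of degree at most~$1$ or a thread of length~$L$ (compare~\cite{GGH}). For oriented graphs, these terms and the maximum degree $\Delta(\cdot)$ refer to the underlying graph. Given an oriented graph~$Q$, we call $H$ a \emph{$(Q,\beta)$-graph} if there is a homomorphism $H\to Q$ under which every vertex of $Q$ has at most $\beta|H|$ preimages. Equivalently, $H$ lies in a blow-up of $Q$ with classes of size at most $\beta|H|$.

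\begin{theorem}\label{thm:main}
For all $\alpha>0$ and $\Delta\in\mathbb N$ there exist $L,n_0\in\mathbb N$ and $\beta>0$ such that the following holds for $n\geq n_0$. Let $Q$ be an $L$-path-degenerate oriented graph and let $H$ be a $(Q,\beta)$-graph on $n$ vertices, with $\Delta(Q),\Delta(H)\leq\Delta$. Then every oriented graph $G$ on $n$ vertices with $\delta^0(G)\geq(2/5+\alpha)n$ contains~$H$.
\end{theorem}

Together with Proposition~\ref{prop:extremal} below, this shows that for each fixed $t\geq2$ the threshold for a spanning $t$-fold blow-up of a directed cycle is $(2/5+o(1))n$. Theorem~\ref{thm:main} also applies, for example, to the grid $[k]^D$ with $D$ fixed and all edges oriented in the increasing direction.

There are two natural situations in which the Hamiltonicity threshold does suffice.

\begin{theorem}\label{thm:38}
In Theorem~\ref{thm:main} the condition $\delta^0(G)\geq(3/8+\alpha)n$ is enough if either
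\begin{itemize}
\item[(i)] $H$ is itself $L$-path-degenerate, or
\item[(ii)] at least $\alpha n$ vertices of $H$ are sources or sinks.
\end{itemize}
\end{theorem}

Part~(i) contains Theorem~\ref{thm:kelly} and the theorem of~\cite{ASS} on trees in oriented graphs. It gives every orientation of every $2$-factor with no short cycles. It also gives every orientation of every spanning subdivision of a bounded degree graph in which each edge becomes a path of length at least~$L$. Such graphs may be expanders.

Planar graphs of girth at least $6L+2$ are $L$-path-degenerate too. Indeed, suppose that $J$ has girth greater than~$L$, minimum degree at least~$2$ and no thread of length~$L$. Suppressing its vertices of degree~$2$ leaves a multigraph with minimum degree at least~$3$ and more than $e(J)/L$ edges. Hence $e(J)-|J|>|J|/(3L)$, which Euler's formula rules out if $J$ is planar with girth at least $6L+2$. See~\cite{GGH} for other minor-closed classes.

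\subsection{Bounded Height}

The \emph{bandwidth} of $H$ is the least $b$ for which the vertices can be ordered so that adjacent vertices are at most $b$ places apart. We say that $H$ has \emph{height at most~$h$} if it has a homomorphism to the directed path on $h$ vertices. For $h\geq3$, oriented graphs of bounded height and small bandwidth need not be covered by Theorem~\ref{thm:main}, but our method applies to them too. Put
\[
c_2:=3/8,\qquad c_3:=2/5,\qquad c_h:=4/9\quad\text{for }h\geq4.
\]

\begin{theorem}\label{thm:height}
For all $\alpha>0$ and $\Delta,h\geq2$ there exist $n_0$ and $\beta>0$ such that every oriented graph $G$ on $n\geq n_0$ vertices with $\delta^0(G)\geq(c_h+\alpha)n$ contains every oriented graph $H$ on $n$ vertices with $\Delta(H)\leq\Delta$, height at most $h$ and bandwidth at most $\beta n$.
\end{theorem}

The constants $c_2$ and $c_3$ are best possible. We have not determined the best constant for $h\geq4$. It lies between $2/5$ and $4/9$.

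\subsection{Extremal Examples}

Kelly~\cite{Kelly} constructed oriented graphs with minimum semi-degree $(3n-4)/8$ and no anti-directed Hamilton cycle. So the constant $3/8$ cannot be lowered in Theorem~\ref{thm:38} or in Theorem~\ref{thm:height}. The examples for $2/5$ are cyclic constructions with three parts, of a kind familiar from~\cite{KS}.

\begin{proposition}\label{prop:extremal}
For each of the following oriented graphs $H$ there is an oriented graph $G$ on $n=|H|$ vertices with $\delta^0(G)\geq2n/5-2$ which does not contain~$H$.
\begin{itemize}
\item[(i)] The blow-up of a directed cycle in which all classes have size $t\geq2$.
\item[(ii)] For each $k$, some oriented graph on $11k$ vertices with height at most~$3$, maximum degree at most~$18$ and bandwidth at most~$22$.
\end{itemize}
\end{proposition}

\begin{proof}
Take an independent set $S$ of size $\lceil n/5\rceil$ or $\lceil n/5\rceil+1$. Split the other vertices as equally as possible into sets $A$ and~$B$, and on each of these place a tournament which is as regular as possible. Add all edges from $S$ to~$A$, from $A$ to~$B$ and from $B$ to~$S$. Writing $p:=\min\{|A|,|B|\}\geq(n-|S|-1)/2$, we have
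\[
\delta^0(G)\geq\min\{p,\ p/2-1+|S|\}\geq 2n/5-2.
\]
Suppose that $v\in S$ and that $v'$ has both a common inneighbour and a common outneighbour with~$v$. The former lies in~$B$, so $v'\in B\cup S$. The latter lies in~$A$, so $v'\in S\cup A$. Hence $v'\in S$.

In (i) it follows that each class of a copy of $H$ is contained in $S$ or is disjoint from~$S$. So there is no copy if we choose $|S|$ not to be divisible by~$t$.

For (ii) take vertices $a_1,\dots,a_k,b_1,\dots,b_k$ and sets $M_1,\dots,M_k$ of size~$9$, and put $M_{k+1}:=\emptyset$. Let $H$ have all edges from $a_j$ to $M_j\cup M_{j+1}$ and from $M_j\cup M_{j+1}$ to~$b_j$. Choose $|S|=\lceil n/5\rceil$. In a copy of $H$ the set $\bigcup M_j$ is contained in $S$ or is disjoint from~$S$. It has $9n/11$ vertices, so neither is possible.
\end{proof}

\subsection{Robust Expansion}

Oriented graphs with $\delta^0(G)\geq(3/8+\alpha)n$ are robust outexpanders in the sense of K\"uhn, Osthus and Treglown~\cite{KOT}. Together with a linear minimum semi-degree, this property gives all oriented Hamilton cycles (Taylor~\cite{Taylor}; see also~\cite{DeB}) and all spanning trees of bounded degree~\cite{ASS}. For graphs, Knox and Treglown~\cite{KT} showed that it gives the bipartite bandwidth theorem. Proposition~\ref{prop:extremal} shows that the analogue of their result for oriented graphs is false. So Theorem~\ref{thm:main} needs something other than expansion.

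\subsection{Overview of the Proof}

We apply the Diregularity lemma to $G$ and look for a homomorphism from $H$ to the reduced oriented graph~$R$ which sends exactly the right number of vertices to each cluster. As in~\cite{Kelly}, we first find an approximate solution at random and then correct it.

The approximate solution comes from a Markov chain on~$R$. This idea was used for trees by Mycroft and Naia~\cite{MN} and in~\cite{ASS}. We choose the stationary distribution so that it allows for the exceptional vertices in advance. This removes the need to split $G$ and apply the Diregularity lemma twice.

The corrections are local changes to the homomorphism. In the spirit of the lattice method of Keevash and Mycroft~\cite{KM}, we show that they generate all integer vectors with sum zero. If $H$ has many sources or many threads, then expansion is enough for this. In general all we can do is to move a single vertex between two clusters which have a common inneighbour and a common outneighbour in~$R$. The main new ingredient is Lemma~\ref{lem:diamond}, which says that these moves connect all the clusters as soon as $\delta^0(R)>2|R|/5$.

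Sections~\ref{sec:notation} and~\ref{sec:reg} contain notation and the regularity tools. In Section~\ref{sec:diamonds} we prove the facts we need about~$R$, and in Section~\ref{sec:approx} we construct the random homomorphism. Theorems~\ref{thm:main}, \ref{thm:38} and~\ref{thm:height} are proved together in Sections~\ref{sec:prep} and~\ref{sec:finish}.

\section{Notation}\label{sec:notation}

An edge directed from $x$ to $y$ is written $xy$. The outneighbourhood and inneighbourhood of $x$ are $N^+(x)$ and $N^-(x)$, and their sizes are $d^+(x)$ and $d^-(x)$. For a set $X$ we put $N^{\pm}(X):=\bigcup_{x\in X}N^{\pm}(x)$. A \emph{source} is a vertex with no inneighbours and a \emph{sink} is a vertex with no outneighbours. A \emph{$1$-factor} is a spanning subgraph in which all indegrees and outdegrees are~$1$.

Homomorphisms of oriented graphs preserve the directions of edges. Distances are measured in the underlying graph, and the length of a path or walk is its number of edges. The distance between two probability distributions is their total variation distance.

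We write $[r]:=\{1,\dots,r\}$ and let $e_i$ denote the $i$th unit vector of $\Z^r$. The notation $a\ll b$ means that $a$ is positive and sufficiently small in terms of~$b$. Hierarchies of constants are chosen from right to left.

\section{The Diregularity lemma and the Blow-up lemma}\label{sec:reg}

A bipartite graph with classes $A,B$ has \emph{density} $e(A,B)/(|A||B|)$. It is \emph{$\eps$-regular} if, whenever $X\subseteq A$ and $Y\subseteq B$ satisfy $|X|\geq\eps|A|$ and $|Y|\geq\eps|B|$, the densities of $(X,Y)$ and $(A,B)$ differ by at most~$\eps$.

The following statement combines the Diregularity lemma of Alon and Shapira~\cite{AS} with a lemma from~\cite{KKO} which makes the reduced digraph oriented. Both are stated in~\cite[Section~3]{Kelly}.

\begin{lemma}\label{lem:reg}
For all $\eps\in(0,1)$ and $M'$ there exist $M$ and $n_0$ such that the following holds. Let $d\in[0,1]$ and let $G$ be an oriented graph on $n\geq n_0$ vertices. Then there are a partition $V_0,V_1,\dots,V_r$ of $V(G)$, an oriented graph $R$ on $[r]$ and a subgraph $G^*$ of $G-V_0$ such that
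\begin{itemize}
\item $M'\leq r\leq M$, $|V_0|\leq\eps n$ and $|V_1|=\dots=|V_r|$;
\item $\delta^0(R)\geq(\delta^0(G)/n-3\eps-d)r$;
\item every edge of $G^*$ goes from $V_i$ to $V_j$ for some $ij\in E(R)$;
\item for every $ij\in E(R)$, the edges of $G^*$ from $V_i$ to $V_j$ form an $\eps$-regular pair of density at least~$d$.
\end{itemize}
\end{lemma}

We call $V_1,\dots,V_r$ \emph{clusters}, and the vertices in $V_0$ \emph{exceptional}.

We need a form of the Blow-up lemma which applies to the whole reduced graph at once. Let $\phi\colon H\to R$ be a homomorphism and let $F\subseteq R$. A vertex $x$ of $H$ is a \emph{buffer vertex} if $\phi$ maps every edge incident with $x$ or with a neighbour of $x$ to an edge of~$F$. The next lemma is the case $p=1$, with no restricting vertices, of~\cite[Lemma~1.21]{ABHKP}; see also~\cite[Lemma~6.7]{LS}. The graphs in it are undirected.

\begin{lemma}[Allen, B\"ottcher, H\`an, Kohayakawa and Person]\label{lem:blowup}
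For all $\Delta\geq2$ and $d>0$ there exist $\eps_0,\rho>0$ such that the following holds for every $r$ and all sufficiently large~$m$. Suppose that:
\begin{itemize}
\item $F\subseteq R$ are graphs on $[r]$ with $\Delta(F)\leq2$;
\item $G^*$ is a graph on disjoint sets $V_1,\dots,V_r$ of size $m$, and $(V_i,V_j)$ is $\eps_0$-regular of density at least $d$ for every $ij\in E(R)$;
\item whenever $ij\in E(F)$, every vertex of $V_i$ has at least $dm$ neighbours in~$V_j$;
\item $\Delta(H)\leq\Delta$, and $\phi\colon H\to R$ is a homomorphism such that each set $\phi^{-1}(i)$ has size $m$ and contains at least $dm$ buffer vertices;
\item each $x\in V(H)$ is given a set $I_x\subseteq V_{\phi(x)}$ with $|I_x|\geq dm$, and for each $i$ at most $\rho m$ vertices $x\in\phi^{-1}(i)$ have $I_x\neq V_i$.
\end{itemize}
Then there is an embedding of $H$ into $G^*$ which maps each $x$ into~$I_x$.
\end{lemma}

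\section{Diamonds and Walks}\label{sec:diamonds}

Throughout this section $R$ is an oriented graph on $[r]$. We put $\delta:=\delta^0(R)$ and $g:=r-2\delta$. Let $O(v)$ be the set of vertices not adjacent to~$v$, including $v$ itself. Then $|O(v)|\leq g$, and so every independent set has at most $g$ vertices. We also use that every non-empty set $U$ contains a vertex with at most $|U|/2$ outneighbours in~$U$.

We begin with the consequences of expansion. The next lemma is stated in this form in~\cite[Section~4]{Kelly}.

\begin{lemma}[Kelly, K\"uhn and Osthus~\cite{KKO}]\label{lem:expand}
Suppose that $\alpha>0$ and $\delta\geq(3/8+\alpha)r$. Then $|N^+(X)|\geq|X|+\alpha r/2$ whenever $0<|X|\leq(1-\alpha)r$.
\end{lemma}

For larger $X$ we have $N^+(X)=[r]$. Reversing all edges gives the same statements for~$N^-$. For a walk $W$, let $\chi(W)\in\Z^r$ count the visits of $W$ to each vertex.

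\begin{corollary}\label{cor:expand}
Suppose that $\alpha>0$ and $\delta\geq(3/8+\alpha)r$, and put $\ell:=\lceil2/\alpha\rceil+2$.
\begin{itemize}
\item[(i)] $R$ has a $1$-factor.
\item[(ii)] Every oriented path of length at least $\ell-2$ has a homomorphism to $R$ with any prescribed images for its two ends.
\item[(iii)] The graph on $[r]$ in which two vertices are joined if they have a common outneighbour is connected.
\item[(iv)] Consider the vectors $\chi(W')-\chi(W)$, where $W$ and $W'$ are directed walks of length $\ell$ with the same first vertex and the same last vertex. The group $\Lambda$ that they generate contains $e_j-e_i$ for all $i,j$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Hall's theorem. For (ii), fix the image of the first vertex. The set of possible images of the $k$th vertex grows by at least $\alpha r/2$ at each step, or else becomes~$[r]$. Once it is $[r]$ it remains so.

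If (iii) failed, then some non-empty proper subset $X$ and its complement would have disjoint outneighbourhoods. This is impossible, as each of the two sets is smaller than its outneighbourhood.

For (iv), note that $\Lambda$ also contains $\chi(W')-\chi(W)$ if $W$ and $W'$ have the same ends and a common length less than~$\ell$, since we can extend both in the same way. Fix a vertex~$a$. For each $v$, use (ii) to choose directed walks $W_v$ and $W'_v$ from $a$ to $v$ of lengths $\ell-2$ and $\ell-1$. Work modulo~$\Lambda$. If $u$ and $v$ have a common outneighbour, then appending it shows that $\chi(W_u)\equiv\chi(W_v)$ and $\chi(W'_u)\equiv\chi(W'_v)$. By (iii) these congruences hold for all $u$ and~$v$. For any edge $uv$ we have $\chi(W_u)+e_v\equiv\chi(W'_v)$. Hence all the $e_v$ are congruent.
\end{proof}

We say that two distinct vertices \emph{form a diamond} if they have both a common inneighbour and a common outneighbour. The following lemma is the source of the constant $2/5$.

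\begin{lemma}\label{lem:diamond}
If $\delta>2r/5$, then the graph on $[r]$ in which two vertices are joined if they form a diamond is connected.
\end{lemma}

\begin{proof}
Note that $\delta>2g$. Suppose that $[r]$ is split into two non-empty sides so that no two vertices on different sides form a diamond. For a vertex~$v$, let $J(v)$ be the set of its inneighbours on its own side, and let $I(v)$ be the set of its inneighbours on the other side. We first show the following.
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{If $I(v)$ is not independent, then}\\
\text{some $u\in I(v)$ has $N^+(u)\subseteq J(v)\cup O(v)$.}
\end{gathered}
\end{equation}

Let $U\neq\emptyset$ be the set of vertices of $I(v)$ which have an inneighbour in $I(v)$. Each $u\in U$ has a common inneighbour with~$v$, so it has no outneighbour in $N^+(v)$. Any outneighbour of $u$ in $I(v)$ lies in~$U$. Thus
\[
N^+(u)\subseteq U\cup J(v)\cup O(v).
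\]
Moreover, $u$ cannot have both an outneighbour in $U$ and an outneighbour in $J(v)$. These two vertices would lie on different sides, with common inneighbour $u$ and common outneighbour~$v$.

So if \eqref{eq:claim} fails, then $N^+(U)\subseteq U\cup O(v)$. The sets $U$, $O(v)$ and $N^+(v)$ are disjoint. Considering a vertex of $U$ with at most $|U|/2$ outneighbours in~$U$, we obtain
\[
\delta\leq\frac{|U|+|O(v)|}{2}+\frac{|O(v)|}{2}\leq\frac{r-\delta}{2}+\frac{r-2\delta}{2}.
\]
This gives $\delta\leq2r/5$, a contradiction. So \eqref{eq:claim} holds.

It follows that $|J(v)|\geq\delta-g$ for every~$v$. Indeed, if $I(v)$ is independent then $|I(v)|\leq g$, and otherwise we apply~\eqref{eq:claim}. Our assumptions are unchanged if all edges are reversed. So every vertex also has at least $\delta-g>g$ outneighbours on its own side.

A vertex $u$ as in~\eqref{eq:claim} has at most $|O(v)|\leq g$ outneighbours on its own side, so no such vertex exists. Hence $I(v)$ is independent for every~$v$. By symmetry, so is the set of outneighbours of $v$ on the other side.

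Finally, let $S$ be a side with $|S|\leq r/2$ and pick $v\notin S$. Then $S\sm O(v)$ is the union of two independent sets, and one of them has size at least $(|S|-g)/2>0$. A vertex in this set has at most $(|S|+g)/2$ neighbours in~$S$. Therefore
\[
2(\delta-g)\leq r/4+g/2.
\]
This rearranges to $\delta\leq11r/28<2r/5$, a contradiction.
\end{proof}

Let $\W_h(R)$ be the graph whose vertices are the directed walks $w_1\dots w_h$ in~$R$, two walks being adjacent if they differ in exactly one position.

\begin{corollary}\label{cor:walks}
If $h\geq2$ and $\delta>c_hr$, then $\W_h(R)$ is connected.
\end{corollary}

\begin{proof}
Suppose first that $h=3$. Walks with the same middle vertex lie in the same component, and so the result follows from Lemma~\ref{lem:diamond}.

For other $h$ we show that, for each~$u$, the walks starting at $u$ induce a connected subgraph. The result then follows from Corollary~\ref{cor:expand}(iii). This is clear for $h=2$, so suppose that $\delta>4r/9$.

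We claim that every non-empty set $X$ satisfies
\begin{equation}\label{eq:second}
|N^+(X)|\geq\delta+(|X|-g)/2.
\end{equation}
Put $T:=X\cap N^+(X)$. Then $X\sm T$ is independent, so $|T|\geq|X|-g$. If $T$ is empty then \eqref{eq:second} is immediate. Otherwise some vertex of $T$ has at least $\delta-|T|/2$ outneighbours outside~$T$, and so $|N^+(X)|\geq\delta+|T|/2$.

Suppose that $N^+(u)$ could be split into two non-empty sets with disjoint outneighbourhoods. Then \eqref{eq:second} would give $r\geq2\delta+(\delta-2g)/2$, that is, $\delta\leq4r/9$. So the relation of having a common outneighbour connects $N^+(u)$.

Now use induction on the number of vertices in the walks. For each $v\in N^+(u)$, the walks starting with $uv$ induce a connected subgraph. If $v,v'\in N^+(u)$ are distinct and have a common outneighbour~$w$, then some walk starting with $uvw$ is adjacent to one starting with $uv'w$. This completes the induction.
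\end{proof}

The last lemma of this section is used to place the exceptional vertices.

\begin{lemma}\label{lem:except}
Suppose that $\delta\geq3r/8$, and let $X,Y\subseteq[r]$ be disjoint sets of size at least $3r/8$. Then at least $r/40$ vertices have at least $r/1000$ inneighbours in $X$ and at least $r/1000$ outneighbours in~$Y$.
\end{lemma}

\begin{proof}
Let $S$ be the set of such vertices and suppose that $|S|<r/40$. Split the other vertices into sets $A$ and~$B$, so that those in $A$ have fewer than $r/1000$ outneighbours in~$Y$ and those in $B$ have fewer than $r/1000$ inneighbours in~$X$. Put $Z:=[r]\sm(X\cup Y)$, so $|Z|\leq r/4$.

If $X\cap B$ is non-empty, then it induces a graph of average degree less than $r/500$. Hence $|X\cap B|\leq r/4+r/500$, which gives $|X\cap A|\geq0.098r$. Fewer than $r^2/1000$ edges go from $X$ to~$B$. So, on average, a vertex of $X\cap A$ sends at most $r/98$ edges to~$B$, at most $r/1000$ edges to~$Y$ and at most $|X|/2$ edges to $X\cap A$. Its remaining edges go to $S\cup(Z\cap A)$. Thus
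\[
3r/8\leq|X|/2+|Z\cap A|+r/25.
\]
Counting the edges which enter $Y\cap B$ in the same way gives
\[
3r/8\leq|Y|/2+|Z\cap B|+r/25.
\]
Adding these, we get $3r/4\leq(r+|Z|)/2+2r/25\leq5r/8+2r/25$, which is false.
\end{proof}

\section{An approximate embedding lemma}\label{sec:approx}

In this section $R$ is an oriented graph on $[r]$ with $\delta^0(R)\geq(3/8+\alpha)r$, and $\ell:=\lceil2/\alpha\rceil+2$. A \emph{circulation} is a probability distribution $f$ on $E(R)$ such that, for all~$i$,
\[
\pi(i):=\sum_jf(ij)=\sum_jf(ji).
\]
Fix a circulation with $f(e)\geq\xi>0$ for every edge~$e$. A \emph{forward step} from $i$ moves to $j$ with probability $f(ij)/\pi(i)$. A \emph{backward step} moves to $j$ with probability $f(ji)/\pi(i)$. Both kinds of step preserve~$\pi$.

Given an oriented tree~$T$, we define a random homomorphism $T\to R$ as follows. Choose a root and map it according to~$\pi$. Then work outwards, taking an independent forward or backward step along each edge according to its direction. The probability of obtaining $\psi$ is
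\[
\mu_T(\psi)=\prod_{xy\in E(T)}f(\psi(x)\psi(y))\prod_{x\in V(T)}\pi(\psi(x))^{1-d^+(x)-d^-(x)}.
\]
This does not depend on the root. In particular, the restriction of $\psi$ to a subtree $T'$ has distribution $\mu_{T'}$.

Let $H$ be an oriented graph on $n$ vertices and let $\tau\colon H\to Q$ be a homomorphism. We consider two settings.
\begin{itemize}
\item[(A)] $Q$ is $L$-path-degenerate, $\Delta(Q)\leq\Delta$, and $|\tau^{-1}(z)|\leq\beta n$ for all $z\in V(Q)$.
\item[(B)] $Q$ is the directed path $12\dots h$, the bandwidth of $H$ is at most $\beta n$, and $\W_h(R)$ is connected.
\end{itemize}
For $x\in V(H)$, let $T_x$ be the subgraph of $Q$ induced by the vertices within distance $\ell$ of $\tau(x)$. An $L$-path-degenerate graph has girth greater than~$L$, so $T_x$ is a tree if $L>2\ell$. Let $\cE$ be a set of homomorphisms $T_x\to R$. We say that $\phi\colon H\to R$ \emph{realises $\cE$ at~$x$} if there is $\psi\in\cE$ such that $\phi=\psi\circ\tau$ on all vertices within distance $\ell$ of~$x$.

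\begin{lemma}\label{lem:approx}
Let $1/n\ll\beta\ll1/L\ll\eta,\xi,\alpha,1/r,1/\Delta,1/h,1/N$, and suppose that \textup{(A)} or \textup{(B)} holds. For each $k\in[N]$ and $x\in V(H)$ let $\cE_{k,x}$ be a (possibly empty) set of homomorphisms $T_x\to R$. Then there is a homomorphism $\phi\colon H\to R$ such that, for every $k\in[N]$,
\[
|\{x:\phi\text{ realises }\cE_{k,x}\text{ at }x\}|\geq\sum_{x\in V(H)}\mu_{T_x}(\cE_{k,x})-\eta n.
\]
\end{lemma}

\begin{proof}
Choose $\theta$ and an integer $D$ with
\[
1/L\ll1/D\ll\theta\ll\eta,\xi,\alpha,1/r,1/\Delta,1/h,1/N.
\]
We will specify a set of \emph{clean} vertices of $H$ and construct a random homomorphism $\phi\colon H\to R$. For each clean $x$ we will also have a random homomorphism $\psi_x\colon T_x\to R$ with $\phi=\psi_x\circ\tau$ within distance $\ell$ of~$x$. These will have the following properties.
\begin{itemize}
\item[(a)] All but at most $\theta n$ vertices are clean.
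\item[(b)] The distribution of $\psi_x$ is within $\theta$ of $\mu_{T_x}$.
\item[(c)] For each clean~$x$, and all but at most $\theta n$ clean~$x'$, any event determined by $\psi_x$ and any event determined by $\psi_{x'}$ have covariance at most $2\theta$.
\end{itemize}
This suffices. Indeed, the number of clean $x$ with $\psi_x\in\cE_{k,x}$ has mean at least $\sum_x\mu_{T_x}(\cE_{k,x})-2\theta n$ and variance at most $3\theta n^2$. By Chebyshev's inequality, it falls more than $\eta n/2$ below its mean with probability at most $12\theta/\eta^2<1/N$.

\medskip\noindent\emph{Setting \textup{(A)}.}
Dismantle $Q$ by repeatedly deleting a vertex of degree at most~$1$ or the interior of a thread of length~$L$. In each of these threads choose a subpath of length $\ell$ uniformly at random, and call its internal vertices \emph{linking}. Each vertex of $Q$ is linking with probability at most $\ell/(L-\ell)$. Call $x$ clean if there is no linking vertex within distance $D+\ell$ of $\tau(x)$. The expected number of vertices which are not clean is at most $(\Delta+1)^{D+\ell}\ell n/(L-\ell)\leq\theta n$. So we can fix the subpaths so that (a) holds.

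Order $V(Q)$ by reversing the deletions. When restoring a thread, first work inwards from each of its ends as far as the chosen subpath, and then add the linking vertices. In this order every non-linking vertex has at most one earlier neighbour. We call this neighbour its \emph{parent}, and we call a non-linking vertex with no parent a \emph{root}.

Define a homomorphism $\Phi\colon Q\to R$ in this order.
\begin{itemize}
\item A root is mapped according to~$\pi$.
\item A vertex with a parent is mapped by a forward or backward step, as appropriate, from the image of its parent.
\item The linking vertices of a thread are mapped by a fixed rule which depends only on the images of the ends of the chosen subpath. Such a rule exists by Corollary~\ref{cor:expand}(ii).
\end{itemize}
Each non-linking vertex $y$ makes its choice using its own random variable~$U_y$, and the $U_y$ are independent. Put $\phi:=\Phi\circ\tau$ and $\psi_x:=\Phi|_{T_x}$.

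Let $x$ be clean. Every edge of $T_x$ joins a vertex to its parent. Since $T_x$ is a tree, every vertex of $T_x$ other than its earliest vertex $t$ has its parent in~$T_x$. Starting at~$t$, follow parents for $D$ steps, stopping early if a root is reached. Let $t_x$ be the last vertex reached, and let $T_x^+$ be $T_x$ together with this path. Then $T_x^+$ contains no linking vertices, and $t_x$ is its earliest vertex. Put $Y_x:=V(T_x^+)$ if $t_x$ is a root, and $Y_x:=V(T_x^+)\sm\{t_x\}$ otherwise. We claim that
\begin{equation}\label{eq:mix}
\begin{gathered}
\text{conditional on any values of the $U_y$ with $y\notin Y_x$,}\\
\text{the distribution of $\psi_x$ is within $\theta$ of $\mu_{T_x}$.}
\end{gathered}
\end{equation}

If $t_x$ is a root, then the conditional distribution is exactly $\mu_{T_x}$. Otherwise the conditioning determines $\Phi(t_x)$, and $\Phi(t)$ is obtained from it by $D$ independent steps. By Corollary~\ref{cor:expand}(ii), any $\ell$ consecutive steps lead from any vertex of $R$ to any vertex of $R$ with probability at least $\xi^\ell$. All steps preserve~$\pi$. So the distribution of $\Phi(t)$ is within $(1-\xi^\ell)^{\lfloor D/\ell\rfloor}\leq\theta$ of~$\pi$. This proves \eqref{eq:mix}, and hence~(b).

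Now suppose that $x$ and $x'$ are clean, and that $\tau(x)$ and $\tau(x')$ are at distance more than $2(D+\ell)$. Then $T_x^+$ and $T_{x'}^+$ are disjoint, and we may assume that $t_x$ precedes~$t_{x'}$. The map $\psi_x$ depends only on those $U_y$ for which $y$ precedes $t_x$ or lies in~$T_x^+$. None of these $y$ lies in $Y_{x'}$. So \eqref{eq:mix}, applied to~$x'$, gives the covariance bound in~(c). For a given~$x$, we have excluded at most $(\Delta+1)^{2(D+\ell)}\beta n\leq\theta n$ vertices~$x'$. So (c) holds.

\medskip\noindent\emph{Setting \textup{(B)}.}
Regard $\mu:=\mu_Q$ as a distribution on the vertices of $\W_h(R)$, each of which has probability at least $\xi^h$. Consider the Markov chain which moves from $W$ to each adjacent walk $W'$ with probability
\[
\frac{1}{2hr}\min\left\{1,\frac{\mu(W')}{\mu(W)}\right\},
\]
and which otherwise stays at~$W$. It is reversible with respect to~$\mu$. It is irreducible, it has at most $r^h$ states, and each possible transition, including staying put, has probability at least $\xi^h/(2hr)$. So after $D$ or more steps, from any starting state, its distribution is within $\theta$ of~$\mu$. Let $W_1,W_2,\dots$ be a run of the chain with $W_1$ distributed according to~$\mu$.

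Take an ordering of $V(H)$ which witnesses the bandwidth. Cut it into intervals $K_1,K_2,\dots$ of size $\lceil\sqrt\beta n\rceil$, the last one possibly being smaller. For $x\in K_s$, let $\phi(x)$ be the vertex of $W_s$ in position $\tau(x)$. An edge $xy$ of $H$ lies in one interval or joins two consecutive intervals. In the second case the two walks agree in at least one of the positions $\tau(x)$ and $\tau(y)$, so $\phi(x)\phi(y)$ is an edge of one of them. Hence $\phi$ is a homomorphism.

Call $x\in K_s$ clean if all vertices within distance $\ell$ of $x$ lie in~$K_s$, and in that case put $\psi_x:=W_s|_{T_x}$. At most $2\ell\sqrt\beta n$ vertices are not clean, so (a) holds. Property (b) holds because the chain is stationary. Finally, the covariance bound in (c) holds whenever the intervals of $x$ and $x'$ are at least $D$ apart. This excludes at most $2D\lceil\sqrt\beta n\rceil\leq\theta n$ vertices~$x'$.
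\end{proof}

\section{Preparations for the Proofs}\label{sec:prep}

\subsection{The Three Cases}\label{sec:cases}

Let $G$ and $H$ be as in Theorem~\ref{thm:main}, \ref{thm:38} or~\ref{thm:height}, and let $c\in\{3/8,2/5,4/9\}$ be the corresponding constant. By decreasing $\alpha$ we may assume that $\alpha<1/100$ and $\delta^0(G)\geq(c+2\alpha)n$. We may also assume that $\Delta\geq2$. Put $\ell:=\lceil2/\alpha\rceil+2$, and put $h:=2$ unless we are proving Theorem~\ref{thm:height}. Choose constants
\[
1/n\ll\beta\ll1/L\ll\eta\ll1/M\ll\eps\ll d\ll\alpha,1/\Delta,1/h.
\]
Let $\tau\colon H\to Q$ be the given homomorphism. In Theorem~\ref{thm:38}(i) we take $Q=H$ and let $\tau$ be the identity. In Theorem~\ref{thm:height}, $Q$ is the directed path on $h$ vertices.

We now choose at least $dn$ \emph{sites} in~$H$, at which the corrections will be made.

\smallskip\noindent\textbf{Case 1.} \emph{$H$ has at least $dn$ sources or at least $dn$ sinks.} By reversing all edges of $G$, $H$ and $Q$ if necessary, we may assume that it has $dn$ sources. These are the sites, and they form an independent set. This case covers Theorem~\ref{thm:38}(ii). It also covers Theorem~\ref{thm:height}, because there every vertex is within distance $h$ of a source.

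\smallskip\noindent\textbf{Case 2.} \emph{We are proving Theorem~\ref{thm:main}, and Case~1 does not apply.} The sites are the vertices of an independent set of size at least $n/(\Delta+1)$.

\smallskip\noindent\textbf{Case 3.} \emph{We are proving Theorem~\ref{thm:38}\textup{(i)}, and Case~1 does not apply.} Dismantling $H$ shows that $e(H)\leq Ln/(L-1)$. Fewer than $2dn$ vertices are sources or sinks, and these include all vertices of degree at most~$1$. So at most $4dn+2n/(L-1)\leq5dn$ vertices have degree at least~$3$. Hence all but $7dn$ vertices have indegree and outdegree exactly~$1$.

It follows that at least $n/2$ vertices have only such vertices within distance~$\ell$. Each of them is the first vertex of a directed thread of length~$\ell$, and each of these threads meets at most $2\ell$ of the others. So we can choose at least $dn$ vertex-disjoint directed threads of length~$\ell$. These are the sites.

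\subsection{Preparing $G$}\label{sec:prepG}

Apply Lemma~\ref{lem:reg} with $M':=\lceil1/\alpha\rceil$. We obtain a reduced oriented graph $R$ on $[r]$, where $1/\alpha\leq r\leq M$, with
\[
\delta^0(R)\geq(c+\alpha)r.
\]
By Corollary~\ref{cor:expand}(i), $R$ has a $1$-factor~$F$.

For each edge of~$F$, at most $\eps|V_1|$ vertices in either of its clusters have fewer than $(d-\eps)|V_1|$ neighbours in $G^*$ in the other cluster. Move $\lceil2\eps|V_1|\rceil$ vertices from each cluster to~$V_0$, including all vertices of this kind, and delete them from~$G^*$. Let $m$ be the new size of the clusters. Now $|V_0|\leq4\eps n$, and every edge of $R$ corresponds to a $2\eps$-regular pair of density at least $d/2$. The pairs corresponding to edges of $F$ have minimum degree at least $dm/2$.

Next we assign each exceptional vertex to a cluster. For $v\in V_0$ put
\[
P_v^{\pm}:=\{i\in[r]:|N_G^{\pm}(v)\cap V_i|\geq dm\}.
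\]
The degree condition on $G$ gives $|P_v^{\pm}|\geq(3/8+\alpha)r$. Since $G$ is oriented, it also gives $|P_v^+\cup P_v^-|\geq(3/4+2\alpha)r$. So $P_v^-$ and $P_v^+$ have disjoint subsets of size $\lceil3r/8\rceil$. By Lemma~\ref{lem:except}, at least $r/40$ indices $i$ satisfy
\begin{equation}\label{eq:suit}
|N_R^-(i)\cap P_v^-|\geq r/1000\quad\text{and}\quad|N_R^+(i)\cap P_v^+|\geq r/1000.
\end{equation}
Assign each $v\in V_0$ in turn to the least used index satisfying~\eqref{eq:suit}. Let $Z_i$ be the set of vertices assigned to~$i$. Then
\[
|Z_i|\leq40|V_0|/r+1\leq200\eps n/r<dm.
\]
Put $n_i:=m+|Z_i|$ and $\pi(i):=n_i/n$. Then $\sum_in_i=n$ and $|\pi(i)-1/r|\leq200\eps/r$.

We now construct a circulation with this~$\pi$. Put $a:=\alpha/100$ and
\[
s^{\pm}(i):=\pi(i)-\frac1{2r}-\frac{a\,d_R^{\pm}(i)}{r^2}.
\]
These numbers lie between $(1/2-2a)/r$ and $(1/2+2a)/r$, and $\sum_is^+(i)=\sum_is^-(i)$. By Lemma~\ref{lem:expand}, each non-empty $X\subseteq[r]$ has $N^+(X)=[r]$ or $|N^+(X)|\geq|X|+\alpha r/2$. In either case
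\[
\sum_{i\in X}s^+(i)\leq\sum_{j\in N^+(X)}s^-(j).
\]
By the max-flow min-cut theorem, there is a non-negative weighting of $E(R)$ in which the edges leaving each $i$ have total weight $s^+(i)$ and the edges entering $i$ have total weight $s^-(i)$. Add $a/r^2$ to every edge of~$R$, and a further $1/(2r)$ to every edge of~$F$. The result is a circulation $f$ with the required~$\pi$, and $f(e)\geq\xi:=a/M^2$ for all~$e$. Since $\pi(i)\leq2/r$, we have the following.
\begin{equation}\label{eq:steps}
\begin{gathered}
\text{A forward or backward step uses an edge of $F$ with probability at least $1/4$,}\\
\text{and it uses each available edge with probability at least $a/(2r)$.}
\end{gathered}
\end{equation}

\subsection{Preparing $H$}\label{sec:prepH}

Let $\phi\colon H\to R$ be a homomorphism, and let $A\subseteq N_R^-(i)$ and $B\subseteq N_R^+(i)$ be non-empty. We say that $x\in V(H)$ has \emph{type $(i,A,B)$} if
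\[
\phi(x)=i,\qquad\phi(N_H^-(x))\subseteq A,\qquad\phi(N_H^+(x))\subseteq B.
\]
In each of our three cases we define a set of \emph{moves}. A move changes $\phi$ at a single site. Its \emph{vector} is the resulting change in $(|\phi^{-1}(i)|)_{i\in[r]}$.
\begin{itemize}
\item In Case~1 there is a move for all distinct $i,j$ and each common outneighbour $w$ of them. It reassigns a site of type $(i,N_R^-(i),\{w\})$ to~$j$. Its vector is $e_j-e_i$.
\item In Case~2 there is a move for all distinct $i,j$, each common inneighbour $u$ and each common outneighbour $w$ of them. It reassigns a site of type $(i,\{u\},\{w\})$ to~$j$. Its vector is $e_j-e_i$.
\item In Case~3 there is a move for any two directed walks $W,W'$ of length $\ell$ with the same first vertex and the same last vertex. It takes a site which is mapped to $W$ and maps it to $W'$ instead. Its vector is $\chi(W')-\chi(W)$.
\end{itemize}
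After a move $\phi$ is still a homomorphism. A move at one site does not affect which moves are available at the other sites.

In each case the set of move vectors is closed under negation, and it generates all the vectors $e_j-e_i$. This follows from Corollary~\ref{cor:expand}(iii) in Case~1, from Lemma~\ref{lem:diamond} in Case~2 and from Corollary~\ref{cor:expand}(iv) in Case~3. There are only finitely many possibilities for~$R$. So there is a constant $C=C(M,\ell)$ such that
\begin{equation}\label{eq:gen}
\text{each $e_j-e_i$ is a sum of at most $C$ move vectors.}
\end{equation}

Finally, fix a set $X\subseteq V(H)$ of at least $n/(\Delta^2+1)$ vertices at pairwise distance at least~$3$. The exceptional vertices will be the images of vertices of~$X$.

\section{Embedding $H$}\label{sec:finish}

\subsection{Approximate Embedding}

We claim that there is a homomorphism $\phi\colon H\to R$ with the following properties.
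\begin{itemize}
\item[(P1)] $|\phi^{-1}(i)|\geq n_i-\eta n$ for all~$i$.
\item[(P2)] Each set $\phi^{-1}(i)$ contains at least $3dm$ buffer vertices.
\item[(P3)] Whenever $A\subseteq N_R^-(i)$ and $B\subseteq N_R^+(i)$ have size at least $r/2000$, at least $3dm$ vertices of $X$ have type $(i,A,B)$.
\item[(P4)] Every move is available at $\sqrt\eta n$ or more sites.
\end{itemize}
We apply Lemma~\ref{lem:approx} with the circulation~$f$. Setting (A) holds in Theorems~\ref{thm:main} and~\ref{thm:38}. Setting (B) holds in Theorem~\ref{thm:height}, by Corollary~\ref{cor:walks}. We use one family $(\cE_{k,x})_x$ for each inequality in (P1)--(P4), so the number of families is bounded in terms of $M$ and~$\ell$.

For (P1) we take the homomorphisms $T_x\to R$ which send $\tau(x)$ to~$i$. Their probabilities sum over $x$ to $\pi(i)n=n_i$.

For (P2) we also require that all edges of $T_x$ incident with $\tau(x)$ or with one of its neighbours are mapped to~$F$. There are at most $\Delta^2$ such edges. So by \eqref{eq:steps} the sum is at least $4^{-\Delta^2}n_i\geq4dm$.

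For (P3) and $x\in X$, we require that $\tau(x)$ is mapped to~$i$, its inneighbours in $T_x$ are mapped into~$A$, and its outneighbours in $T_x$ are mapped into~$B$. For $x\notin X$ we take the empty set. By \eqref{eq:steps} the sum is at least $|X|\pi(i)(a/4000)^\Delta\geq4dm$.

For (P4) in Cases~1 and~2, we impose the required type at each site in the same way. In Case~3, a site with first vertex $x$ is a subpath of~$T_x$, and we require it to be mapped to~$W$. At all other vertices we take the empty set. In each case the sum is at least $\xi^{\Delta+\ell+1}dn\geq2\sqrt\eta n$.

Since $\eta n\leq dm$, Lemma~\ref{lem:approx} gives (P1)--(P4).

\subsection{Correcting the Imbalances}

Both the $n_i$ and the numbers $|\phi^{-1}(i)|$ sum to~$n$. So, by (P1), the vector $(n_i-|\phi^{-1}(i)|)_{i\in[r]}$ is a sum of at most $r\eta n$ vectors of the form $e_j-e_i$. By \eqref{eq:gen} it is a sum of at most $CM\eta n\leq\sqrt\eta n$ move vectors. By (P4) we can perform the corresponding moves at distinct sites. We continue to write $\phi$ for the resulting homomorphism. It satisfies
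\[
|\phi^{-1}(i)|=n_i=m+|Z_i|\qquad\text{for all }i\in[r].
\]
At most $\ell\sqrt\eta n$ vertices have changed their image. At most $(\Delta+1)^2\ell\sqrt\eta n\leq dm$ vertices lie within distance~$2$ of these. So (P2) and (P3) still hold with $2dm$ in place of $3dm$.

\subsection{Incorporating the Exceptional Vertices}

For each $i$ and each $v\in Z_i$ in turn, we choose a new vertex $x_v\in X$ with
\begin{equation}\label{eq:xv}
\phi(x_v)=i,\qquad\phi(N_H^-(x_v))\subseteq P_v^-,\qquad\phi(N_H^+(x_v))\subseteq P_v^+.
\end{equation}
At any stage, call $j\in[r]$ \emph{full} if $\phi^{-1}(j)$ contains at least $\sqrt\eps m$ neighbours of vertices already chosen. The number of full indices is at most
\[
\frac{\Delta|V_0|}{\sqrt\eps m}\leq5\Delta\sqrt\eps r\leq\frac{r}{2000}.
\]
Let $A$ and $B$ be obtained from $N_R^-(i)\cap P_v^-$ and $N_R^+(i)\cap P_v^+$ by removing the full indices. By \eqref{eq:suit}, both have size at least $r/2000$. So at least $2dm>|Z_i|$ vertices of $X$ have type $(i,A,B)$. We let $x_v$ be one of them which has not yet been chosen.

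At the end of this process each set $\phi^{-1}(j)$ contains at most $\sqrt\eps m+\Delta\leq2\sqrt\eps m$ neighbours of chosen vertices.

\subsection{Finding a Copy of $H$ in $G$}

Let $H':=H-\{x_v:v\in V_0\}$. Then $\phi$ maps exactly $m$ vertices of $H'$ to each $i\in[r]$, and at least $2dm-|Z_i|\geq dm$ of these are buffer vertices.

By the choice of~$X$, the vertices $x_v$ are pairwise non-adjacent, and each $y\in V(H')$ is adjacent to at most one of them. Put
\[
I_y:=\begin{cases}
N_G^+(v)\cap V_{\phi(y)}&\text{if }x_vy\in E(H),\\
N_G^-(v)\cap V_{\phi(y)}&\text{if }yx_v\in E(H),\\
V_{\phi(y)}&\text{if $y$ is adjacent to no $x_v$.}
\end{cases}
\]
By \eqref{eq:xv} we have $|I_y|\geq dm$ for all~$y$. For each~$i$, at most $2\sqrt\eps m$ vertices $y\in\phi^{-1}(i)$ have $I_y\neq V_i$.

Since $\eps\ll d,1/\Delta$, we can apply Lemma~\ref{lem:blowup}, with $d/2$ in place of~$d$, to the underlying graphs of $F$, $R$, $G^*$ and~$H'$. This gives an embedding which maps each $y$ into~$I_y$.

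The embedding respects orientations. Indeed, if $yy'\in E(H')$ then $\phi(y)\phi(y')\in E(R)$. As $R$ is oriented, every edge of $G^*$ between these two clusters is directed from $V_{\phi(y)}$ to $V_{\phi(y')}$.

Finally, map each $x_v$ to~$v$. By the definition of the sets~$I_y$, this gives a copy of $H$ in~$G$. This proves Theorems~\ref{thm:main}, \ref{thm:38} and~\ref{thm:height}.\qed

\end{document}
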